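# Complex Interpolation of Sobolev Spaces of Arbitrary Order on the Line at the Endpoints $p=1$ and $p=\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complex interpolation spaces between $W^{k,p}(\mathbb R)$ and $W^{l,p}(\mathbb R)$ for $p=1$ and $p=\infty$ and all integers $0\le k<l$. This includes the spaces $[C_b^k,C_b^l]_\theta$.

Precisely, we show that they are given by a real-variable condition: a function belongs to the interpolation space if and only if it has an expansion for which two square functions lie in $L^p$. The main tool is an inequality for piecewise polynomial martingales with values in $L^1$, valid for arbitrary weights.

As applications, we show that the spaces $[L^1,W^{m,1}]_{s/m}$ of a fixed smoothness $s$ are pairwise different, that $[L^1,W^{2,1}]_{1/2}$ is not contained in $W^{1,1}$, and that $[C_b,C_b^2]_{1/2}$ and $C_b^1$ are incomparable.

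## 1. Introduction

For $1<p<\infty$, Calderón's complex method [3] identifies $[L^p,W^{m,p}]_\theta$ with the Bessel potential space of order $s=m\theta$. The proof uses the boundedness of the imaginary powers of $1-\Delta$ on $L^p$, which fails for $p\in\{1,\infty\}$.

The real method is not affected by this failure and gives Besov spaces for every $p$. For the complex method, this yields
$$B^s_{p,1}\hookrightarrow[L^p,W^{m,p}]_\theta\hookrightarrow B^s_{p,\infty}.$$
One can also replace $L^1$ and $L^\infty$ by the Hardy space and $BMO$, which leads to Triebel–Lizorkin spaces [8]. Neither approach identifies the interpolation spaces of the classical couples themselves, such as $(C^0,C^2)$ or $(L^1,W^{2,1})$.

We solve this problem on the line, for all orders. All function spaces below are spaces on $\mathbb R$.

### 1.1. Our results

**Definition 1.1.** Let $m\in\mathbb N$, $0<\theta<1$ and $p\in\{1,\infty\}$. The space $\mathcal S_p^{m,\theta}$ consists of all $f=\sum_{n\ge0}f_n$ with $f_n\in W^{m,p}$ and
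$$\Big\|\Big(\sum_n|2^{n\theta}f_n|^2\Big)^{1/2}\Big\|_{L^p}+\Big\|\Big(\sum_n|2^{n(\theta-1)}f_n^{(m)}|^2\Big)^{1/2}\Big\|_{L^p}<\infty .\tag{1.1}$$
Its norm is the infimum of (1.1) over all such expansions.

We write $[\cdot,\cdot]_\theta$ and $[\cdot,\cdot]^\theta$ for Calderón's first and second method.

**Theorem 1.2.** Let $m\in\mathbb N$ and $0<\theta<1$. The following hold, with equivalent norms.

1. $[L^1,W^{m,1}]_\theta=\mathcal S_1^{m,\theta}$.
2. $[L^\infty,W^{m,\infty}]^\theta=\mathcal S_\infty^{m,\theta}$.
3. $[C_b,C_b^m]_\theta=[L^\infty,W^{m,\infty}]_\theta$, and this space is the closure of $W^{m,\infty}$ in $\mathcal S_\infty^{m,\theta}$.

*Remark.* The operator $(1+\partial)^k$ is an isomorphism from $W^{k+j,p}$ onto $W^{j,p}$, and from $C_b^{k+j}$ onto $C_b^j$. Hence the theorem covers every pair of orders $k<k+m$: apply the criterion to $(1+\partial)^kf$.

In contrast to the case $1<p<\infty$, the result depends on $m$ and $\theta$ separately, not only on $m\theta$.

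**Corollary 1.3.** Let $s>0$, and let $m>s$ be an integer.

1. For every integer $M>m$, we have $[L^1,W^{m,1}]_{s/m}\not\subset[L^1,W^{M,1}]_{s/M}$.
2. If $s$ is an integer, then $[L^1,W^{m,1}]_{s/m}\not\subset W^{s,1}$.
3. Neither of the spaces $[C_b,C_b^2]_{1/2}$ and $C_b^1$ contains the other.

### 1.2. Comparison with earlier results

The closest results known to us are the following.

* Shakhmurov and Shahmurov [11, Proposition C.1] show that $[L^1,W^{2,1}]_{1/2}\hookrightarrow C_0$ and that $W^{1,1}\not\subset[L^1,W^{2,1}]_{1/2}$. They do not decide the opposite inclusion. Theorem 1.2 identifies this space, and Corollary 1.3 shows that the opposite inclusion fails too.
* For Sobolev spaces of equal order and different exponents, Milman proved the expected formula when the exponents are finite, and Curcă disproved it for an infinite exponent in dimension at least two. See [6] for both.
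* Expansions of the form (1.1) belong to the $\ell^2$-method of interpolation [9, 10]. In general, this method differs from the complex method, and Sobolev spaces are not lattices. The content of Theorem 1.2 is that the two methods nevertheless agree for these couples.

By Corollary 1.3, the scales for different $m$ do not fit together, so one cannot pass from one order to the next by reiteration. For $m\ge2$ one must control polynomials with respect to a measure that, at a given scale, may be almost concentrated at fewer than $m$ points.

Several ingredients of the proof have known models. Lemma 4.2 is related to the martingale inequalities from $L^1$ to $L^r$, $r<1$, of Bourgain and Davis [2]. Its proof adapts a polynomial extrapolation device of Culiuc and Treil [5]. The weight in Subsection 5.1 is of Coifman–Rochberg type [4], Lemma 5.5 is an almost diagonal estimate in the spirit of [8], and the last step follows the pattern of Wolff's reiteration theorem [12].

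### 1.3. Structure of the paper

Section 2 collects the facts about interpolation that we use. In Section 3, we show that (1.1) is sufficient for $p=1$. Section 4 contains the martingale inequality, which we use in Section 5 to prove necessity. The case $p=\infty$ is treated in Section 6, and Corollary 1.3 is proved in Section 7.

### 1.4. Notation

Implicit constants depend only on $m$ and $\theta$, unless indicated otherwise. We write $\mathcal P$ for the polynomials of degree less than $m$, and we put $\varepsilon=1/(m+1)$. The circle $\mathbb T=\mathbb R/2\pi\mathbb Z$ carries its probability measure $dt$.

## 2. Interpolation Spaces and Square Function Spaces

The series in Definition 1.1 converges in $L^p$, so $\mathcal S_p^{m,\theta}$ is a Banach space embedded in $L^p$. For $p=1$, finite expansions are dense by dominated convergence.

Put $\Lambda=(1+\partial)^m$ and $\Lambda^*=(1-\partial)^m$. Both are isomorphisms from $W^{m,p}$ onto $L^p$. Replacing $f_n^{(m)}$ in (1.1) by $\Lambda f_n$ or $\Lambda^*f_n$ gives an equivalent norm. Indeed, in each version the Landau–Kolmogorov inequality gives $\|2^{n(\theta-1)}f_n^{(i)}\|_p\lesssim2^{-n(1-i/m)}$ for $i<m$, and this is summable.

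We use the following facts about a Banach couple $(X_0,X_1)$.

* **Calderón's inequality** [1, Lemma 4.3.2]. For admissible $F$,
$$\|F(\theta)\|_{[X_0,X_1]_\theta}\lesssim\max_{j=0,1}\int_{\mathbb R}\|F(j+it)\|_{X_j}e^{-\pi|t|}\,dt.$$
* **Periodicity** [7]. Restricting the definition of $[X_0,X_1]_\theta$ to $2\pi i$-periodic functions gives the same space, with an equivalent norm. Finite sums $\sum_ke^{kz}f_k$ with $f_k\in X_0\cap X_1$ are dense among these functions.
* **Duality** [1, Theorem 4.5.1]. If $X_0\cap X_1$ is dense in $X_0$ and $X_1$, then $[X_0,X_1]_\theta^*=[X_0^*,X_1^*]^\theta$.
* **Bergh's theorem** [13]. The space $[X_0,X_1]_\theta$ is the closure of $X_0\cap X_1$ in $[X_0,X_1]^\theta$, with the same norm.

Finally, let $x(z)=\sum_ke^{kz}x_k$ be a finite scalar sum, and let $\operatorname{Re}z=(1-\vartheta)a+\vartheta b$ with $a<b$ and $0<\vartheta<1$. Then
$$|x(z)|\lesssim_{a,b,\vartheta}\|x(a+i\cdot)\|_{L^\varepsilon(\mathbb T)}^{1-\vartheta}\,\|x(b+i\cdot)\|_{L^\varepsilon(\mathbb T)}^{\vartheta}.\tag{2.1}$$
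This follows from the subharmonicity of $\log|x|$ and Jensen's inequality, since the Poisson kernels of an annulus are bounded.

## 3. Sufficient Conditions

**Lemma 3.1.** We have $\mathcal S_1^{m,\theta}\hookrightarrow[L^1,W^{m,1}]_\theta$.

*Proof.* For a finite expansion, put $F(z)=\sum_n2^{n(\theta-z)}f_n$. By Parseval's identity on each period,
$$\int_{\mathbb R}\Big|\sum_n2^{-int}c_n\Big|e^{-\pi|t|}\,dt\lesssim\|c\|_{\ell^2}.$$
Apply this pointwise to $F(it)$ and $\Lambda F(1+it)$, integrate over $\mathbb R$, and use Calderón's inequality. The general case follows by density. ∎

## 4. A Martingale Inequality for Refinable Systems

**Definition 4.1.** A *refinable system* is a family of nonzero, bounded, compactly supported functions $B_I\ge0$, arranged in levels $n\ge0$, with the following properties. Each level is a locally finite partition of unity. Moreover,
$$B_I=\sum_Jc_{IJ}B_J,\qquad c_{IJ}\ge0,\qquad\sum_Ic_{IJ}=1,$$
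where $J$ runs over the level following that of $I$. We call $J$ a *child* of $I$ if $c_{IJ}>0$.

We use two examples: indicators of dyadic intervals, and B-splines.

Fix a measure $\mu$ with a positive, locally bounded density. Put $\|a\|_I^2=\int B_I|a|^2\,d\mu$, and let $\Pi_I$ be the orthogonal projection onto $\mathcal P$ for this norm. For a family $q=(q_J)$ in $\mathcal P$, indexed by the children of $I$, put
$$\lambda(q)=\sum_Jc_{IJ}B_Jq_J,\qquad\alpha(q)^2=\sum_Jc_{IJ}\|q_J\|_J^2 .$$
Let $\mathcal E_I$ be the space of those $q$ with $\int\lambda(q)P\,d\mu=0$ for all $P\in\mathcal P$. Then
$$\Delta_Ia:=(\Pi_Ja-\Pi_Ia)_J\in\mathcal E_I .$$

For each $J$ of level $0$, we add an *initial index* $I$ of level $-1$ whose only child is $J$. For it, we put $c_{IJ}=1$, $\mathcal E_I=\mathcal P$ and $\Delta_Ia=\Pi_Ja$.

Pythagoras' theorem and telescoping give
$$\sum_I\alpha(\Delta_Ia)^2\le\int|a|^2d\mu,\qquad\sum_{\operatorname{level}I<n}\lambda(\Delta_Ia)=\sum_{\operatorname{level}J=n}B_J\Pi_Ja .\tag{4.1}$$
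For real $q\in\mathcal E_I$, the inner product of $\Delta_Ia$ and $q$ associated with $\alpha$ equals $\int a\lambda(q)\,d\mu$.

**Lemma 4.2.** Let $\rho\in L^2(\mu)$ be positive, and let $\Phi$ be a function on $\mathbb T\times\mathbb R$ with $\int_{\mathbb T}|\Phi(t,x)|\,dt\le\rho(x)$. For each $I$, let $q^I\in\mathcal E_I$ be real with $\alpha(q^I)\le1$. Then
$$\sum_I\Big\|\int\Phi(\cdot,x)\,\lambda(q^I)(x)\,d\mu(x)\Big\|_{L^\varepsilon(\mathbb T)}^2\lesssim\int\rho^2d\mu .$$

*Remark.* The constant depends only on $m$. In particular, no doubling property of $\mu$ is needed.

*Proof.* Denote the inner integral by $y_I(t)$. For an initial index with child $J$, we have $\|y_I\|_{L^1}^2\le\int B_J\rho^2d\mu$, so these terms are harmless.

Fix $t$ and put $\psi=|\Phi(t,\cdot)|/\rho$. For $s\in\{1,\dots,m+1\}$, let
$$\mu_s=(s+\psi)\mu,\qquad u_s=\Phi(t,\cdot)/(s+\psi).$$
A superscript $s$ refers to the measure $\mu_s$. Put $E_I(t)=\sum_s\alpha^s(\Delta_I^su_s)$. By (4.1),
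$$\sum_IE_I(t)^2\lesssim\sum_s\int|u_s|^2d\mu_s\lesssim\int\rho\,|\Phi(t,\cdot)|\,d\mu .$$
Hence $\sum_I\|E_I\|_{L^2(\mathbb T)}^2\lesssim\int\rho^2d\mu$.

Now fix a non-initial $I$, and write $q=q^I$. Choose a real orthonormal basis $P_1,\dots,P_m$ of $(\mathcal P,\|\cdot\|_I)$, and put
$$A_{ij}=\int B_IP_iP_j\psi\,d\mu,\qquad x_i=\int B_IP_i\Phi\,d\mu,\qquad b_i=\int\lambda(q)P_i\psi\,d\mu .$$
The coordinates of $\Pi_I^su_s$ are $(s+A)^{-1}x$. Since $\lambda(q)$ is $\mu$-orthogonal to $\mathcal P$, the $\alpha^s$-inner product of $\Delta_I^su_s$ and $q$ is
$$R(s)=y_I(t)-b^T(s+A)^{-1}x .$$
The function $R(s)\det(s+A)$ is a polynomial in $s$ of degree at most $m$, and its coefficient of $s^m$ is $y_I(t)$. Taking the $m$-th difference at $s=1,\dots,m+1$, we obtain
$$|y_I(t)|\lesssim\max_s|R(s)|\det(s+A)\lesssim E_I(t)\,N_I(t)^{m+1/2},$$
where
$$N_I=1+\operatorname{tr}A+\sum_Jc_{IJ}\int B_Jq_J^2\psi\,d\mu .$$
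Since $\int_{\mathbb T}\psi\,dt\le1$, we have $\int_{\mathbb T}N_I\,dt\le m+2$. Hölder's inequality, with $1/\varepsilon=\frac12+(m+\frac12)$, gives $\|y_I\|_{L^\varepsilon}\lesssim\|E_I\|_{L^2}$. ∎

## 5. Necessary Conditions

By periodicity and the density of $C_c^\infty$ in $W^{m,1}$, the inclusion converse to Lemma 3.1 reduces to the following statement.

**Proposition 5.1.** Let $F(z)=\sum_ke^{kz}f_k$ be a finite sum with $f_k\in C_c^\infty$. Assume that $\|F(it)\|_{L^1}\le1$ and $\|F(1+it)\|_{W^{m,1}}\le1$ for all $t$. Then $\|F(\theta)\|_{\mathcal S_1^{m,\theta}}\lesssim1$.

We fix such an $F$ for the rest of this section.

### 5.1. Two weights

Put
$$g_0=\int_{\mathbb T}|F(it)|\,dt,\qquad g_1=\int_{\mathbb T}|\partial^mF(1+it)|\,dt,\qquad\beta=\theta/4 .$$
Let $M$ be the uncentered maximal operator, and define
$$h=(g_0+\mathbf 1_{[0,1]})^{1/(1+\beta)},\qquad g=(Mh)^{1+\beta},\qquad d\nu=\frac{dx}g,\qquad d\mu=\tilde g\,dx,$$
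where $\tilde g=g+g_1$. Then $g\ge g_0$. Since $M$ is bounded on $L^{1+\beta}$, we have $\int\tilde g\lesssim1$.

**Lemma 5.2.** For all bounded intervals $I'\subset I$, the following hold.

1. $g\gtrsim|I|/\nu(I)$ on $I$, and $\nu(I)\sup_I|P|^2\lesssim\int_I|P|^2d\nu$ for $P\in\mathcal P$.
2. $(|I'|/|I|)^3\,\nu(I)\lesssim\nu(I')\lesssim(|I'|/|I|)\,\nu(I)$.
3. For disjoint intervals $Q\subset I$ of length at least $2^{-l}|I|$, we have $\sum_Q|Q|^2/\nu(Q)\lesssim2^{\beta l}|I|^2/\nu(I)$.

*Proof.* Let $\kappa(I)$ be the supremum of the averages of $h$ over intervals containing $I$. On $I$, we have $\kappa(I)\le Mh\le M(h\mathbf 1_{3I})+3\kappa(I)$. The weak type inequality therefore gives
$$|\{x\in I:Mh>r\kappa(I)\}|\lesssim|I|/r\qquad(r>0).\tag{5.1}$$
Thus $g\ge\kappa(I)^{1+\beta}$ on $I$, while $g\lesssim\kappa(I)^{1+\beta}$ on a subset of measure $|I|/2$. In particular, $\nu(I)\asymp|I|\kappa(I)^{-1-\beta}$, and part 1 follows from the Remez inequality.

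Part 2 follows from $\kappa(I)\le\kappa(I')\lesssim(|I|/|I'|)\kappa(I)$.

For part 3, note that $|Q|^2/\nu(Q)\asymp|Q|\kappa(Q)^{1+\beta}$ and $\kappa(Q)\lesssim\min(\inf_QMh,\,2^l\kappa(I))$. Now integrate (5.1) against $r^\beta dr$ over $0<r\lesssim2^l$. ∎

### 5.2. Local polynomial approximation

Let $B$ be the cardinal B-spline of degree $m+1$. It belongs to $C^m$, is positive on $(0,m+2)$, and vanishes elsewhere. For a dyadic interval $I=2^{-n}[k,k+1)$ with $n\ge0$, put $B_I(x)=B(2^nx-k)$ and $I^*=\operatorname{supp}B_I$. The refinement equation
$$B(x)=2^{-m-1}\sum_k\binom{m+2}kB(2x-k)$$
shows that this is a refinable system, with all nonzero $c_{IJ}\asymp1$. Unless stated otherwise, the notation of Section 4 refers to this system and to $\mu$.

Let $P_I$ be the monic orthogonal polynomial of degree $m-1$ for $B_I\mu$. It minimizes $\|\cdot\|_I$ among the monic polynomials of this degree, and its zeros are simple and lie in $I^*$. Put
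$$d_I=\|P_I\|_I,\qquad\sigma_I=d_I\,\nu(I)^{1/2},\qquad|a|_I=\max_{0\le i<m}|I|^{i+1-m}\sup_{I^*}|a^{(i)}| .$$
By Lemma 5.2(1), we have $\sigma_I\gtrsim1$ whenever $|I|=1$.

**Lemma 5.3.** If $a^{(m-1)}$ is locally absolutely continuous and $P\in\mathcal P$, then

1. $|\Pi_Ia|_I\lesssim|a|_I$ and $|a-\Pi_Ia|_I\lesssim\int_{I^*}|a^{(m)}|$;
2. $\|a-\Pi_Ia\|_I\lesssim d_I\int_{I^*}|a^{(m)}|$;
3. $d_I|P|_I\lesssim\|P\|_I$.

*Proof.* We may assume that $a$ is real. Being orthogonal to $\mathcal P$, the function $a-\Pi_Ia$ has at least $m$ zeros in $I^*$. Part 1 follows from Newton's interpolation formula and Rolle's theorem.

For part 2, interpolate $a$ at the zeros of $P_I$. The error at $x\in I^*$ is $P_I(x)a^{(m-1)}(\xi_x)/(m-1)!$ for some $\xi_x\in I^*$. After subtracting a suitable constant multiple of $P_I$, the error is at most $|P_I(x)|\int_{I^*}|a^{(m)}|$.

For part 3, write $P=\sum_{i<m}c_iP_{I,i}$, where $P_{I,i}$ is the monic orthogonal polynomial of degree $i$. Then $|c_i|\le\|P\|_I/\|P_{I,i}\|_I$ and $|P_{I,i}|_I\lesssim|I|^{i+1-m}$. Finally, $d_I\lesssim|I|^{m-1-i}\|P_{I,i}\|_I$ by minimality. ∎

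We equip $\mathcal E_I$ with a second Hilbert norm,
$$\gamma(q)^2=\sum_J\frac{|J|^{1-2m}}{\nu(J)}\int_J|q_J|^2dx\asymp\sum_J\frac{|q_J|_J^2}{\nu(J)} .$$
For non-initial $I$, put $\operatorname{av}_I(a)=\nu(I)^{-1/2}\int_{I^*}|a^{(m)}|$. Lemma 5.3 gives
$$\gamma(\Delta_Ia)\lesssim\operatorname{av}_I(a),\qquad\alpha(\Delta_Ia)\le\|a-\Pi_Ia\|_I\lesssim\sigma_I\operatorname{av}_I(a).\tag{5.2}$$
For every $I$ and $q\in\mathcal E_I$, it also gives
$$\gamma(q)\lesssim\alpha(q)\big/\min_{J\text{ child of }I}\sigma_J .\tag{5.3}$$

In each $\mathcal E_I$, choose a real basis that is orthonormal for $\gamma$ and orthogonal for $\alpha$. The letter $e$ runs over the union of these bases, and $t_e=\alpha(e)$.

Let $a$ have compact support and an absolutely continuous $(m-1)$-th derivative. Denote the coordinates of the $\Delta_Ia$ by $a_e$. By (4.1) and Lemma 5.3(1), we have $a=\sum_ea_e\lambda(e)$, where the sum converges uniformly when taken level by level.

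For $f\in C_c^\infty$ and $0<\eta<1$, define
$$T_f(a)=\int f^{(m)}a\,dx,\qquad X_\eta(f)=\sum_et_e^{-2\eta}\,|T_f(\lambda(e))|^2 .$$
This quantity is finite. Indeed, (4.1) applied to $f^{(m)}/\tilde g$ gives $\sum_et_e^{-2}|T_f(\lambda(e))|^2<\infty$. Moreover, $\sum_e|T_f(\lambda(e))|^2<\infty$, because $|T_f(\lambda(e))|\lesssim_f|J|^m\nu(J)^{1/2}$ for $e\in\mathcal E_I$ and a child $J$ of $I$, and only indices near $\operatorname{supp}f$ contribute.

### 5.3. From coefficients to square functions

**Lemma 5.4.** For $f\in C_c^\infty$, we have $\|f\|_{\mathcal S_1^{m,\theta}}\lesssim\|f\|_{L^1}+X_\theta(f)^{1/2}$.

*Proof.* Let $\tau=2^{-n}\le1$, and let $a\in C_c^\infty$ satisfy
$$\int|a^{(m)}|^2g\,dx\le1,\qquad\int|a|^2d\mu\le\tau^2 .$$

For $r>0$, let $\mathcal C(r)$ consist of the non-initial $I$ such that $\sigma_I>r$ and $\sigma_J\le2r$, where $J$ is either $I$ or a child of $I$. We claim that
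$$\sum_{I\in\mathcal C(r)}\operatorname{av}_I(a)^2\lesssim1.\tag{5.4}$$
For $I\in\mathcal C(r)$, choose such a $J$, and let $G_I$ be the middle third of $J^*$. Suppose that $I'\in\mathcal C(r)$ is much shorter than $I$ and that $G_{I'}$ meets $G_I$. Then $B_J\gtrsim1$ on $(I')^*$, so $d_{I'}\lesssim d_J$. By Lemma 5.2(2),
$$r<\sigma_{I'}\lesssim(|I'|/|I|)^{1/2}\,r .$$
Thus $|I'|\gtrsim|I|$, and the sets $G_I$ have bounded overlap. With $M_\nu$ the maximal operator for $\nu$, we have
$$\operatorname{av}_I(a)^2\lesssim\int_{G_I}M_\nu(ga^{(m)})^2d\nu .$$
The $L^2(\nu)$ bound for $M_\nu$ proves (5.4).

We now sort the indices into groups. Let $\mathcal G_0$ consist of the initial indices and of all $I$ with $\sigma_I>\tau$. For $l\ge1$, let $\mathcal G_l=\{I:2^{-l}\tau<\sigma_I\le2^{1-l}\tau\}$. Then
$$\sum_{I\in\mathcal G_l}\gamma(\Delta_Ia)^2\lesssim1,\qquad\sum_{I\in\mathcal G_l}\alpha(\Delta_Ia)^2\lesssim(2^{-l}\tau)^2\qquad(l\ge0).\tag{5.5}$$
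For $l\ge1$, this follows from (5.2) and (5.4), since $\mathcal G_l\subset\mathcal C(2^{-l}\tau)$. For $l=0$, the second bound is (4.1). For the first, use (5.2) and (5.4) on $\mathcal C(\tau)$. For all other indices of $\mathcal G_0$, the children satisfy $\sigma_J\gtrsim\tau$, so (5.3) applies.

Put $k(r)^2=\sum_e|T_f(\lambda(e))|^2\min(1,r^2/t_e^2)$. By (5.5) and Cauchy–Schwarz,
$$|T_f(a)|\lesssim K_n:=\sum_{l\ge0}k(2^{-n-l}).$$
Summing geometric series gives
$$\sum_{n\ge0}2^{2n\theta}K_n^2\lesssim\sum_{n\ge0}2^{2n\theta}k(2^{-n})^2\lesssim X_\theta(f).$$

By Hahn–Banach, we can write $f^{(m)}=v_n^{(m)}+r_n$ in the sense of distributions, with
$$\int\frac{|v_n|^2}g+2^{-2n}\int\frac{|r_n|^2}{\tilde g}\lesssim K_n^2 .$$
In particular, $v_n\to0$ in $L^1$ and $f-v_n\in W^{m,1}$. Put $f_0=f-v_0$, and $f_n=v_{n-1}-v_n$ for $n\ge1$. Then $f=\sum_nf_n$, $f_0^{(m)}=r_0$ and $f_n^{(m)}=r_n-r_{n-1}$. Since $\int g\le\int\tilde g\lesssim1$, Cauchy–Schwarz bounds (1.1) by a constant times $\|f\|_{L^1}+X_\theta(f)^{1/2}$. ∎

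### 5.4. An almost diagonal estimate

Given $q\in\mathcal P$ and a dyadic interval $J$, we consider functions $u$ supported in $J^*$, with $u^{(m-1)}$ Lipschitz, that satisfy
$$\int\frac{|u|^2}{B_J}\,d\mu\le L_0^2\,\|q\|_J^2,\qquad|u^{(m)}|\le L_1\,\frac{|q|_J}{|J|}.\tag{5.6}$$

**Lemma 5.5.** Let $\theta\le\eta<1$. For each $J$, let $q_J\in\mathcal P$ and $t_J>0$ satisfy $|q_J|_J^2\lesssim\nu(J)$ and $\|q_J\|_J\lesssim t_J$. Let $u_J$ satisfy (5.6) with $q=q_J$. Then, for $f\in C_c^\infty$,
$$\sum_Jt_J^{-2\eta}|T_f(u_J)|^2\lesssim_\eta L_1^{2-2\eta}(L_0^2+L_0L_1)^\eta\,X_\eta(f).$$

*Proof.* Let $u=\sum_Jc_Ju_J$ be a finite sum over intervals of one level $n$. We estimate the $\Delta_Qu$ for $Q$ of a fixed level. Recall that the sets $J^*$ of one level have bounded overlap.

*Case 1: $Q$ has level $n+l$ with $l\ge0$.* By (5.2) and Lemma 5.2(3),
$$\sum_Q\gamma(\Delta_Qu)^2\lesssim2^{\beta l}L_1^2\sum_J|c_J|^2 .$$
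To estimate $\alpha$, fix $J$. For the $Q$ with $B_J\ge2^{-l}$ on $Q^*$, we have
$$\sum_Qd_Q^2\le\sum_Q\|P_J\|_Q^2\le2^ld_J^2 .$$
By Lemma 5.3(2) and (3), these $Q$ contribute to $\sum_Q\alpha(\Delta_Qu_J)^2$ at most a constant times
$$2^ld_J^2\cdot2^{-2l}L_1^2|q_J|_J^2\lesssim2^{-l}L_1^2t_J^2 .$$
For the other $Q$, we have $B_J\lesssim2^{-l}$ on $Q^*$. Since $\alpha(\Delta_Qu_J)\le\|u_J\|_Q$, they contribute at most a constant times $2^{-l}L_0^2t_J^2$.

On the other hand, (4.1) bounds the whole sum by a constant times $L_0^2t_J^2$. Taking the geometric mean of the two bounds, we obtain
$$\sum_Q\alpha(\Delta_Qu)^2\lesssim2^{-l/2}(L_0^2+L_0L_1)\sum_J|c_J|^2t_J^2 .$$

*Case 2: $Q$ has level $n-l$ with $l\ge1$.* This includes the initial indices. By (4.1),
$$\sum_Q\alpha(\Delta_Qu)^2\lesssim L_0^2\sum_J|c_J|^2t_J^2 .$$
For each child $Q'$ of $Q$, we have $|u|_{Q'}\lesssim L_1\max_J|c_J|\nu(J)^{1/2}$, where $J^*$ meets $(Q')^*$. The first bound in Lemma 5.3(1) and Lemma 5.2(2) therefore give
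$$\sum_Q\gamma(\Delta_Qu)^2\lesssim2^{-l}L_1^2\sum_J|c_J|^2 .$$

In both cases, we interpolate the linear map $(c_J)\mapsto(u_e)$ between weighted $\ell^2$ spaces. Since $\beta(1-\eta)<\eta/2$, there is $c>0$ such that, for every level $k$,
$$\sum_{\operatorname{level}e=k}|u_e|^2t_e^{2\eta}\lesssim2^{-c|k-n|}L_1^{2-2\eta}(L_0^2+L_0L_1)^\eta\sum_J|c_J|^2t_J^{2\eta}.$$
By Young's inequality, the corresponding bound for the sum over all $e$ holds for finite sums $u$ involving all levels. Finally, $|T_f(u)|^2\le X_\eta(f)\sum_e|u_e|^2t_e^{2\eta}$, and the claim follows by duality. ∎

### 5.5. Splines adapted to the weight $g$

Consider the two dyadic lattices with intervals $2^{-n}([0,1)+k+(-1)^n\xi)$, where $\xi\in\{0,\frac13\}$. As is well known, each $J^*$ is contained in an interval $Q_J$ of one of them with $|Q_J|\lesssim|J|$. We call the intervals of that lattice of length $2^{-D}|J|$ *cells*.

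**Lemma 5.6.** Let $0<\delta<\frac14$, and let $D\in\mathbb N$ satisfy $2^{-D}\le4^{-m-1}\delta$. For real $q\in\mathcal P$, we can write $B_Jq=u^0+u^1+w$, where the three terms satisfy (5.6) with the following constants:

* for $u^0$: $L_0=1$ and $L_1\lesssim\delta$;
* for $u^1$: $L_0\lesssim_\delta2^{-D}$ and $L_1\lesssim_\delta1$;
* for $w$: $L_0,L_1\lesssim_\delta1$.

Moreover, $gw^{(m)}$ agrees on each cell with an element of $\mathcal P$, and
$$\int|w^{(m)}|^2g\,dx\lesssim_{\delta,D}|q|_J^2/\nu(J).$$

*Proof.* For $v\in C_c^m$ and a cell $R$, let $r_R\in\mathcal P$ be determined by
$$\int_R\big(v^{(m)}-r_R/g\big)P\,dx=0\qquad(P\in\mathcal P).$$
By these moment conditions, there is a function $Hv$ with $(Hv)^{(m)}=r_R/g$ on each cell, whose derivatives of order less than $m$ agree with those of $v$ at the endpoints of all cells. On a cell where $v$ agrees with an element of $\mathcal P$, we have $Hv=v$.

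Choosing $P=r_R$ and using Lemma 5.2(1), we get $\sup_R|r_R|\lesssim|R|\nu(R)^{-1}\|v^{(m)}\|_\infty$. For $v$ supported in $J^*$, it follows that
$$\|(Hv)^{(m)}\|_\infty\lesssim\|v^{(m)}\|_\infty,\qquad|v-Hv|_J\lesssim2^{-D}|J|\,\|v^{(m)}\|_\infty,\tag{5.7}$$
and that $\int|(Hv)^{(m)}|^2g\lesssim_D|J|^2\nu(J)^{-1}\|v^{(m)}\|_\infty^2$.

Put $r(x)=\operatorname{dist}(x,\mathbb R\setminus J^*)/|J|$. Let $\zeta$ be a standard smooth cutoff with $0\le\zeta\le1$, equal to $0$ where $r\le\delta$ and to $1$ where $r\ge2\delta$. Put
$$u^0=(1-\zeta)B_Jq,\qquad v=\zeta B_Jq .$$
Since $B_J$ vanishes to order $m+1$ at the endpoints of $J^*$, the function $u^0$ has the required bounds, and $|v^{(m)}|\lesssim|q|_J/|J|$.

The error $v-Hv$ is uniformly small, but we need it to be small relative to $P_J$. Since $P_J$ has $m-1$ zeros, there is $\delta'\in\{4^{-1}\delta,\dots,4^{-m}\delta\}$ such that no zero satisfies $\delta'/2<r<2\delta'$. Let $x_1,\dots,x_j$ be the zeros with $r\ge2\delta'$.

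Let $P$ be the polynomial of degree less than $j$ that interpolates $v-Hv$ at these points, with $P=0$ if $j=0$. By Newton's formula and (5.7), $|P|_J\lesssim2^{-D}|q|_J$. Let $\zeta'$ be a cutoff equal to $0$ where $r\le\delta'$ and to $1$ where $r\ge\frac32\delta'$. Put
$$w=H(v+\zeta'P),\qquad u^1=v-w .$$
Then $u^1$ vanishes at $x_1,\dots,x_j$, is supported where $r\ge\frac34\delta'$, and satisfies $|u^1|_J\lesssim_\delta2^{-D}|q|_J$.

On the support of $u^1$, we have $B_J\gtrsim_\delta1$, and the distance to the remaining zeros of $P_J$ is at least $\delta'|J|/4$. The error formula for interpolation thus gives
$$|u^1|\lesssim_\delta2^{-D}|q|_J\,|P_J| .$$
Together with Lemma 5.3(3), this proves the bound on $L_0$ for $u^1$. The remaining bounds follow from $w=v-u^1$ and the estimates for $H$. ∎

### 5.6. Proof of Proposition 5.1

Put $\eta=(1+\theta)/2$. For $\vartheta\in\{\theta,\eta\}$, define
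$$\mathcal X(\vartheta)=\sup_tX_\vartheta\big(F(\vartheta+it)\big).$$
These numbers are finite, since $F$ takes its values in a bounded subset of a finite-dimensional subspace of $C_c^\infty$. We bound each of them in terms of the other.

*Step 1: $\mathcal X(\eta)\lesssim\mathcal X(\theta)^{1/2}$.* Let $x_e(z)=T_{F(z)}(\lambda(e))$. Apply Lemma 4.2 with $\Phi=\partial^mF(1+it)/\tilde g$ and $\rho=1$. This gives
$$\sum_et_e^{-2}\|x_e(1+i\cdot)\|_{L^\varepsilon}^2\lesssim1 .$$
By definition, we also have $\sum_et_e^{-2\theta}\|x_e(\theta+i\cdot)\|_{L^2}^2\le\mathcal X(\theta)$. The claim follows from (2.1) for the lines $\operatorname{Re}z=\theta$ and $\operatorname{Re}z=1$, and Cauchy–Schwarz.

*Step 2: $\mathcal X(\theta)\lesssim\mathcal X(\eta)^{\theta/\eta}$.* For $e=(q_J)$, we have $|q_J|_J^2\lesssim\nu(J)$ and $\|q_J\|_J\lesssim t_e$. Each $J$ occurs for only boundedly many $e$. Applying Lemma 5.6 to each $B_Jq_J$, we write $\lambda(e)=u_e+w_e$, where $u_e$ collects the terms $u^0,u^1$ and $w_e$ collects the terms $w$.

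We first choose $\delta$ small and then $D$ large, depending only on $m$ and $\theta$. By Lemma 5.5, we can arrange that, for all $f\in C_c^\infty$,
$$\sum_et_e^{-2\theta}|T_f(u_e)|^2\le\tfrac14X_\theta(f),\qquad\sum_et_e^{-2\eta}|T_f(w_e)|^2\lesssim X_\eta(f).\tag{5.8}$$
Put $y_e(z)=T_{F(z)}(w_e)$. Since $X_\theta$ is finite, the first inequality gives
$$X_\theta(F(z))\le4\sum_et_e^{-2\theta}|y_e(z)|^2 .\tag{5.9}$$

Next we estimate $y_e$ on the imaginary axis. For each term $w$ of $w_e$, with associated interval $J$,
$$T_{F(it)}(w)=(-1)^m\int F(it)\,gw^{(m)}\,d\nu .$$
The function $gw^{(m)}$ is supported in $Q_J$, has bounded norm in $L^2(\nu)$, and is $\nu$-orthogonal to $\mathcal P$. It also agrees with an element of $\mathcal P$ on each cell.

Consider the refinable system of indicators of the lattice containing $Q_J$, starting from a fixed sufficiently large length, with the measure $\nu$. In this system, $gw^{(m)}$ is a sum of boundedly many terms $\lambda(q^R)$, where $R\subset Q_J$, $|R|\asymp|J|$ and $\alpha(q^R)\lesssim1$. Each $R$ arises from boundedly many $e$. Lemma 4.2, with $\Phi=F(it)$ and $\rho=g$, therefore yields
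$$\sum_e\|y_e(i\cdot)\|_{L^\varepsilon}^2\lesssim\int g^2d\nu=\int g\,dx\lesssim1 .$$

The second inequality in (5.8) gives $\sum_et_e^{-2\eta}\|y_e(\eta+i\cdot)\|_{L^2}^2\lesssim\mathcal X(\eta)$. Now apply (2.1) for the lines $\operatorname{Re}z=0$ and $\operatorname{Re}z=\eta$, followed by Hölder's inequality. In view of (5.9), this proves the claim.

*Conclusion.* The two steps give $\mathcal X(\theta)\lesssim\mathcal X(\theta)^{\theta/(2\eta)}$, and hence $\mathcal X(\theta)\lesssim1$. By the maximum principle, $\|F(\theta)\|_{L^1}\le1$. Lemma 5.4 completes the proof. ∎

Together with Lemma 3.1, this proves Theorem 1.2(1).

## 6. The Case $p=\infty$

*Proof of Theorem 1.2(2).* For $a\in L^\infty$ and $f\in W^{m,1}$, put $\langle a,f\rangle=\int a\,\Lambda^*f$. If $a\in W^{m,\infty}$, this equals $\int(\Lambda a)f$. The pairing identifies $(L^\infty,W^{m,\infty})$ with the dual couple of $(W^{m,1},L^1)$. By duality and part (1),
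$$[L^\infty,W^{m,\infty}]^\theta=\big(\mathcal S_1^{m,1-\theta}\big)^* .$$
It remains to show that this dual space is $\mathcal S_\infty^{m,\theta}$.

Let $a=\sum_ja_j\in\mathcal S_\infty^{m,\theta}$, and let $f=\sum_nf_n$ be a finite expansion. The two formulas for the pairing give
$$|\langle a_j,f_n\rangle|\le2^{(n-j)\theta}\int|2^{j\theta}a_j|\,|2^{-n\theta}\Lambda^*f_n|$$
and
$$|\langle a_j,f_n\rangle|\le2^{(j-n)(1-\theta)}\int|2^{j(\theta-1)}\Lambda a_j|\,|2^{n(1-\theta)}f_n| .$$
Use the first bound for $n\le j$ and the second for $n>j$. Young's inequality on $\ell^2$, applied pointwise, shows that $a$ defines a bounded functional on $\mathcal S_1^{m,1-\theta}$.

Conversely, let $a$ define such a functional. By Hahn–Banach, there are $(u_n),(v_n)\in L^\infty(\ell^2)$, with controlled norms, such that
$$\langle a,f\rangle=2^{n(1-\theta)}\int u_nf+2^{-n\theta}\int v_n\Lambda^*f\qquad(n\ge0,\ f\in W^{m,1}).$$
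Thus $b_n=a-2^{-n\theta}v_n$ satisfies $\Lambda b_n=2^{n(1-\theta)}u_n$. The expansion $a=b_0+\sum_{n\ge1}(b_n-b_{n-1})$ shows that $a\in\mathcal S_\infty^{m,\theta}$. ∎

*Proof of Theorem 1.2(3).* By Bergh's theorem, $[L^\infty,W^{m,\infty}]_\theta$ is the stated closure. It clearly contains $[C_b,C_b^m]_\theta$.

For the converse, let $(\varphi_r)$ be a standard mollifier. Convolution with $\varphi_r$ maps $[L^\infty,W^{m,\infty}]_\theta$ contractively into $[C_b,C_b^m]_\theta$. For $f\in W^{m,\infty}$, the functions $f*\varphi_r$ converge uniformly as $r\to0$ and are bounded in $C_b^m$. Hence they converge in $[C_b,C_b^m]_\theta$. The two interpolation norms thus agree on the dense subspace $W^{m,\infty}$. ∎

## 7. Applications

We prove Corollary 1.3 by testing the criterion on two examples. By the closed graph theorem, it suffices in each case to disprove the corresponding norm inequality.

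**Example 7.1 (Lacunary series).** Let
$$a(x)=\sum_{j\ge1}j^{-1}2^{-j}e^{i2^jx}.$$
Assigning the $j$-th term to the index $n=2j$, we see that the series converges in $\mathcal S_\infty^{2,1/2}$. Hence $a\in[C_b,C_b^2]_{1/2}$. However, $a\notin C_b^1$, since the Abel means of $a'$ are unbounded at the origin.

**Example 7.2 (Splines on a Cantor set).** Let $M\ge m>s>0$, with $m$ and $M$ integers. In this example, constants may also depend on $M$ and $s$. Fix a small number $r>0$. For large $K$, let $j$ run over $K<j\le2K$, and put $\ell_j=r^j$.

Let $\pi_j$ be the uniform probability measure on $\{0,\ell_j,\dots,m\ell_j\}$. Let $\varrho$ be the convolution of all $\pi_j$ with the uniform probability density on $[0,\ell_{2K+1}]$. Define $h_j$ in the same way, but with $\pi_j$ replaced by the $m$-fold convolution power of the uniform probability density on $[0,\ell_j]$. The $m$-th derivative of this power is $\ell_j^{-m}\sum_k(-1)^k\binom mk\delta_{k\ell_j}$. Therefore
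$$\|h_j\|_{L^1}=1,\qquad|h_j^{(m)}|\lesssim\ell_j^{-m}\varrho .$$

Put $f=\sum_j\ell_j^sh_j$, and assign the $j$-th term to the index $n=\lfloor\log_2(\ell_j^{-m}K^{-1/2})\rfloor$. For the first square function in (1.1), use the triangle inequality. For the second, use the common majorant $\varrho$. This gives
$$\|f\|_{\mathcal S_1^{m,s/m}}\lesssim K^{1-s/(2m)}.\tag{7.1}$$

To obtain lower bounds, choose $\varphi\in C_c^\infty((-\frac12,\frac12))$ with $\varphi(x)=x^{M-m}/(M-m)!$ for $|x|\le\frac14$. Let $Y_j$ be the support of the convolution of the $\pi_i$ with $i<j$, where $Y_{K+1}=\{0\}$. Put
$$\varphi_{j,k}(x)=\sum_{y\in Y_j}\varphi^{(k)}\Big(\frac{x-y}{\ell_j}\Big),\qquad\Gamma(u)=\sum_j\ell_j^{-s}\int u\,\varphi_{j,M} .$$
For $k>M-m$, the function $\varphi_{j,k}$ is supported in
$$G_j=\{x:\ell_j/4\le\operatorname{dist}(x,Y_j)\le\ell_j/2\}.$$
If $r$ is small, the sets $G_j$ are disjoint, and $h_i$ vanishes on $G_j$ for $i>j$.

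Integrating by parts $m$ times, we get $\int h_j\varphi_{j,M}=(-1)^m$, and $|\int h_i\varphi_{j,M}|\lesssim(\ell_j/\ell_i)^m$ for $i<j$, with a constant independent of $r$. Since $m>s$, for small $r$ we conclude that
$$|\Gamma(f)|\ge K/2 .\tag{7.2}$$

Next, let $\vartheta=s/M$ and $\omega_j=\ell_j^{-M}K^{-1/2}$, and let $u=\sum_nu_n\in\mathcal S_1^{M,\vartheta}$. If $2^n\ge\omega_j$, we use
$$\ell_j^{-s}\Big|\int u_n\varphi_{j,M}\Big|\le K^{\vartheta/2}\Big(\frac{\omega_j}{2^n}\Big)^{\vartheta}\int|2^{n\vartheta}u_n|\,|\varphi_{j,M}| .$$
If $2^n<\omega_j$, we integrate by parts $M$ times and obtain
$$\ell_j^{-s}\Big|\int u_n\varphi_{j,M}\Big|\le K^{(\vartheta-1)/2}\Big(\frac{2^n}{\omega_j}\Big)^{1-\vartheta}\int|2^{n(\vartheta-1)}u_n^{(M)}|\,|\varphi_{j,0}| .$$
We have $\sum_j|\varphi_{j,M}|^2\lesssim1$ and $\sum_j|\varphi_{j,0}|^2\lesssim K$. Since $(\omega_j)$ is lacunary, Schur's test gives
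$$|\Gamma(u)|\lesssim K^{s/(2M)}\|u\|_{\mathcal S_1^{M,s/M}}.\tag{7.3}$$

We can now prove the three parts of the corollary.

1. By (7.2) and (7.3), $\|f\|_{\mathcal S_1^{M,s/M}}\gtrsim K^{1-s/(2M)}$. For $M>m$, compare this with (7.1) and apply Theorem 1.2(1).
2. If $s$ is an integer, then $\Gamma(f)=\pm\sum_j\int f^{(s)}\varphi_{j,M-s}$. The functions $\varphi_{j,M-s}$ are bounded and disjointly supported, so $\|f^{(s)}\|_{L^1}\gtrsim K$. Compare again with (7.1).
3. Take $m=M=2$ and $s=1$. The function $a=\sum_j\ell_j\varphi_{j,0}$ is bounded in $C_b^1$, uniformly in $K$, and $\langle a,f\rangle=\Gamma(f)+O(1)$. By (7.1), (7.2) and the duality of Section 6, $\|a\|_{\mathcal S_\infty^{2,1/2}}\gtrsim K^{1/4}$. Hence $C_b^1\not\subset[C_b,C_b^2]_{1/2}$. Example 7.1 rules out the opposite inclusion. ∎

**Concluding remarks.** Theorem 1.2 settles the problem for all integer orders on the line. It does not cover $\mathbb R^d$ for $d\ge2$. Definition 1.1 and Lemmas 3.1 and 4.2 have evident analogues there. However, Lemma 5.3 relies on the zeros of orthogonal polynomials in one variable, and on the fact that $a^{(m)}$ determines a test function $a$ up to a polynomial. We make no claim about the higher-dimensional case.
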